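# Pure point diffraction and entropy: two short direct proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hauser proved that a pure point diffractive Delone set with finite local complexity and uniform patch frequencies, in a non-compact σ-compact locally compact abelian group, has zero topological entropy. We give a short proof using only basic Fourier analysis and an elementary counting lemma in Hilbert space. It needs no invariant measures, tilings or variational principle, and it covers all singular diffraction. We also replace the inductive construction of Hauser's 2-adic counterexamples by one formula, for which the patches can be counted exactly.

## 1. Introduction

Throughout, $G$ is a non-compact, σ-compact, locally compact abelian group with Haar measure $\theta$. This is the setting fixed in the introduction of [H]. Non-compactness is necessary, since $\{0\}\subset\mathbb Z/2\mathbb Z$ has positive entropy under the definitions below. We abbreviate finite local complexity by FLC and uniform patch frequencies by UPF.

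### Known results

Baake, Lenz and Richard [BLR] proved that a pure point diffractive Delone set in $\mathbb R^d$ with FLC and UPF has zero topological entropy and zero patch counting entropy. The two main results of Hauser [H] determine what happens beyond $\mathbb R^d$.

* **(A)** [H, Theorem 3.6] In every $G$, such a set has zero topological entropy.
* **(B)** [H, Theorem 4.4] In $\mathbb Q_2$, the lower and upper patch counting entropies of such a set can take any values $0\le s\le r\le\infty$.

To our knowledge, the only previous proof of (A) is the one in [H], which follows the plan of [BLR]. It uses:

1. unique ergodicity of the hull [S];
2. the implication from pure point diffraction to pure point dynamical spectrum [BL];
3. the Halmos–von Neumann theorem;
4. measure-theoretic entropy and Goodwyn's inequality for groups without lattices [HS];
5. the other half of the variational principle, proved in [H] using van Hove sequences of tiles.

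The proof of (B) uses an inductive construction, the diffraction theory of regular model sets, and a characterisation of pure point diffraction by almost periodicity.

### What is new

We prove (A) and (B) without any of these tools, in the following stronger forms.

**Theorem 1.** *Let $\omega\subset G$ be a locally finite set with a unique autocorrelation $\gamma$. If the diffraction $\hat\gamma$ is singular, and in particular if it is pure point, then $h_{\rm top}(\omega)=0$.*

A unique autocorrelation is part of the definition of pure point diffraction in [H], so Theorem 1 contains (A).

In $\mathbb Q_2$, normalise $\theta(\mathbb Z_2)=1$ and let $B_k$ be the closed ball of radius $k$ about $0$.

**Theorem 2.** *For every non-decreasing sequence of integers $b_n\ge n$ there is a pure point diffractive Delone set $\omega\subset\mathbb Z[1/2]$ in $\mathbb Q_2$, with FLC and UPF, such that*
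$$\#\operatorname{Pat}_\omega(B_{2^n})=2^{b_n}\qquad(n\ge1).$$
*For any $0\le s\le r\le\infty$, the sequence can be chosen so that $\log\#\operatorname{Pat}_\omega(B_k)/\theta(B_k)$ has lower limit $s$ and upper limit $r$.*

The variational principle of [H] is of independent interest. We neither use it nor reprove it.

### Method and credit

If $\hat\gamma$ is singular, some trigonometric polynomial is close to $1$ for the diffraction and close to $0$ for Haar measure. We use this polynomial to represent the patterns of $\omega$ in a large set $C$ by well separated vectors whose squared length is a small multiple of $\theta(C)$. A greedy algorithm then shows that there are few such vectors.

The greedy step is the perceptron argument of Novikoff [N]. Zhang [Z] used mistake bounds of this kind to estimate covering numbers. Absorbing an error into extra coordinates is a device of Freund and Schapire [FS].

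The principle that singular spectrum forces zero measure-theoretic entropy is classical for $\mathbb Z$. See [A] for related results on locally compact groups, and [Ha] for an approach on sofic groups that also exploits singularity through finite combinations of translations. Our contribution is the direct passage from diffraction to a count of separated sets.

In Theorem 2 we keep Hauser's idea of placing one point in each unit ball and moving the points by 2-adically small integers.

## 2. Definitions and standard facts

We use the definitions of [H].

**Van Hove sequences.** Put $\partial_KA=(K+A)\cap\overline{K+(G\setminus A)}$. A sequence $(A_n)$ of compact sets of positive measure is *van Hove* if $\theta(\partial_KA_n)/\theta(A_n)\to0$ for every compact $K$.

In that case $(-A_n)$ and $(A_n+t_n)$ are van Hove, for any $t_n\in G$. If $L\ni0$ is compact, then $(L+A_n)$ is van Hove and $\theta(L+A_n)/\theta(A_n)\to1$. This follows from the inclusions $\partial_K(L+A)\subset\partial_{K+L}A$ and $(L+A)\setminus A\subset\partial_LA$.

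**Patches.** A set is *locally finite* if it meets every compact set in finitely many points. It is *Delone* if it is uniformly discrete and relatively dense. For compact $K$, put
$$\operatorname{Pat}_\omega(K)=\{(\omega-x)\cap K:x\in\omega\}.$$
FLC means that all these sets are finite. UPF means that
$$\theta(A_n)^{-1}\,\#\{t\in A_n:(\omega-t)\cap K=P\}$$
converges for every compact $K$, every non-empty $P\in\operatorname{Pat}_\omega(K)$ and every van Hove sequence.

**Diffraction.** Write $T_tg(x)=g(x-t)$, $\tilde g(x)=\overline{g(-x)}$ and $\hat g(\chi)=\int g\bar\chi\,d\theta$. A Radon measure $\gamma$ is the *unique autocorrelation* of $\omega$ if
$$\frac1{\theta(A_n)}\sum_{x,y\in\omega\cap A_n}g(x-y)\longrightarrow\gamma(g)\tag{1}$$
for every $g\in C_c(G)$ and every van Hove sequence. The *diffraction* $\hat\gamma$ is the Fourier transform of $\gamma$, that is, the positive Radon measure on $\hat G$ satisfying
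$$\gamma(g*\tilde h)=\int\hat g\,\overline{\hat h}\,d\hat\gamma\qquad(g,h\in C_c(G)).\tag{2}$$
The set $\omega$ is *pure point diffractive* if $\gamma$ exists and $\hat\gamma$ is pure point.

We call $\hat\gamma$ *singular* if its restriction to each compact set is carried by a Haar null set. Since $G$ is not compact, $\hat G$ is not discrete, so its points are Haar null. Hence pure point diffraction is singular.

**Topological entropy.** Let $K$ be compact and let $V$ be an open neighbourhood of $0$. Closed sets $\xi,\zeta\subset G$ are *$(K,V)$-close* if
$$\xi\cap K\subset\zeta+V\quad\text{and}\quad\zeta\cap K\subset\xi+V.$$
These relations form a base for the uniformity of the compact local rubber topology. The hull $X_\omega$ is the closure of the set of translates of $\omega$, and $G$ acts continuously on it.

For an entourage $\eta$ of $X_\omega$, let
$$\eta_A=\{(\xi,\zeta):(\xi+t,\zeta+t)\in\eta\text{ for all }t\in A\}.$$
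Let $\operatorname{sep}(\eta_A)$ be the largest size of a subset of $X_\omega$ in which no two distinct elements form a pair in $\eta_A$. Then
$$h_{\rm top}(\omega)=\sup_\eta\limsup_{n\to\infty}\frac{\log\operatorname{sep}(\eta_{A_n})}{\theta(A_n)},$$
where $\eta$ runs over the symmetric entourages and $(A_n)$ is van Hove. Our proof applies to each van Hove sequence, so we do not need to know that the value is independent of this choice.

**Fourier analysis.** We use Plancherel's theorem [R, 1.6.1] and the uniqueness theorem [R, 1.3.6]. The latter says that a finite complex Radon measure $\nu$ on $\hat G$ is zero if $\int\chi(t)\,d\nu(\chi)=0$ for all $t\in G$.

It follows that the trigonometric polynomials $\chi\mapsto\sum_tc_t\overline{\chi(t)}$ (finite sums) are dense in $L^2(\nu)$ for every finite positive Radon measure $\nu$. Indeed, if $F$ is orthogonal to all of them, then $F\nu=0$.

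## 3. Proof of Theorem 1

**Lemma.** *Let $u_1,\dots,u_N$ and $w_1,\dots,w_M$ be vectors in a real Hilbert space with $\|u_i\|\le1$ and $\|w_j\|^2\le m$. Suppose that for all $j\ne k$ there is an $i$ with $|\langle w_j-w_k,u_i\rangle|>2$. Then*
$$M\le\varepsilon^{-m}(1-\varepsilon)^{-2N}\qquad\text{for every }0<\varepsilon<1.$$

*Proof.* Start with $w=w_j$. As long as some $u\in\{\pm u_1,\dots,\pm u_N\}$ has $\langle w,u\rangle>1$, replace $w$ by $w-u$. Each step lowers $\|w\|^2$ by more than $1$. So the process stops after at most $m$ steps, at a vector $w$ with $|\langle w,u_i\rangle|\le1$ for all $i$.

Record how often each of the $2N$ signed vectors was subtracted. This gives a tuple $a\in\mathbb N_0^{2N}$ with coordinate sum $|a|\le m$. If $w_j$ and $w_k$ give the same tuple, then $|\langle w_j-w_k,u_i\rangle|\le2$ for all $i$, so $j=k$. Therefore
$$M\varepsilon^m\le\sum_{a\in\mathbb N_0^{2N}}\varepsilon^{|a|}=(1-\varepsilon)^{-2N}.\qquad\square$$

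Now fix a van Hove sequence $(A_n)$ and a symmetric entourage $\eta$.

**Step 1. Reduction to translates of $\omega$.** Choose a closed entourage $\eta'\subset\eta$. Then choose $K\ni0$ and $V$ so that all $(K,V)$-close pairs in $X_\omega$ lie in $\eta'$. The sets $C_n=K-A_n$ form a van Hove sequence, and $\theta(C_n)/\theta(A_n)\to1$.

Take $M_n=\operatorname{sep}(\eta_{A_n})$ elements of $X_\omega$, no two of which form a pair in $\eta'_{A_n}$. Since $\eta'_{A_n}$ is closed, this is an open condition, so we may take them to be translates of $\omega$. Every $(C_n,V)$-close pair lies in $\eta'_{A_n}$. We thus have a set $\Xi_n$ of $M_n$ translates of $\omega$, no two of which are $(C_n,V)$-close. It remains to show that $\log M_n=o(\theta(C_n))$.

**Step 2. Test functions distinguish these translates.** Make the following choices:

* a compact symmetric neighbourhood $U$ of $0$ with $U+U+U+U\subset V$;
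* a continuous function $\varphi\ge0$, supported in $U$, with $\|\varphi\|_2=1$;
* a symmetric open neighbourhood $W\subset U$ of $0$ with $\langle T_z\varphi,\varphi\rangle>\frac12$ for all $z\in W+W$.

Let $\Lambda_n\subset C_n$ be maximal such that the sets $\lambda+W$, $\lambda\in\Lambda_n$, are disjoint. Then $C_n\subset\Lambda_n+W+W$. With $\alpha=2/\theta(W)$, we have for large $n$
$$\#\Lambda_n\le\theta(C_n+U)/\theta(W)\le\alpha\,\theta(C_n).\tag{3}$$

For $\xi\in\Xi_n$ put $f_\xi=\sum_{x\in\xi\cap C_n}T_x\varphi$. We claim that for distinct $\xi,\zeta\in\Xi_n$,
$$|\langle f_\xi-f_\zeta,T_\lambda\varphi\rangle|>\tfrac12\quad\text{for some }\lambda\in\Lambda_n.\tag{4}$$
After swapping $\xi$ and $\zeta$ if necessary, there is $x\in\xi\cap C_n$ with $x\notin\zeta+V$. Pick $\lambda\in\Lambda_n$ with $x-\lambda\in W+W$. Then $\langle f_\xi,T_\lambda\varphi\rangle\ge\langle T_x\varphi,T_\lambda\varphi\rangle>\frac12$. If $\langle T_y\varphi,T_\lambda\varphi\rangle\ne0$, then $\lambda-y\in U+U$, so $x-y\in V$ and $y\notin\zeta$. Hence $\langle f_\zeta,T_\lambda\varphi\rangle=0$, which proves (4).

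**Step 3. Using the diffraction.** For every $g\in C_c(G)$,
$$\frac1{\theta(C_n)}\Big\|\sum_{x\in\xi\cap C_n}T_xg\Big\|_2^2=\frac1{\theta(C_n)}\sum_{x,y\in\xi\cap C_n}(g*\tilde g)(x-y)\longrightarrow\int|\hat g|^2\,d\hat\gamma,\tag{5}$$
*uniformly over all translates $\xi$ of $\omega$*. Indeed, convergence holds along every sequence $\xi_n=\omega-t_n$, by (2) and by (1) for the van Hove sequence $(C_n+t_n)$.

Consider the finite measures $\rho=|\hat\varphi|^2\,d\chi$ and $\sigma=|\hat\varphi|^2\,\hat\gamma$, where $d\chi$ is the dual Haar measure. Since $\hat\gamma$ is singular and $\hat\varphi$ vanishes outside a σ-compact set, there is a Borel set $S$ with $\rho(S)=0=\sigma(\hat G\setminus S)$.

Fix $0<\varepsilon<1$. Approximating $1_S$ in $L^2(\rho+\sigma)$ gives a trigonometric polynomial $q(\chi)=\sum_tc_t\overline{\chi(t)}$ with
$$\int|q|^2\,d\rho+\int|1-q|^2\,d\sigma<\varepsilon^2.\tag{6}$$
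The operator $Q=\sum_tc_tT_t$ preserves $C_c(G)$, commutes with translations, and multiplies Fourier transforms by $q$.

**Step 4. Counting.** For $\xi\in\Xi_n$ and $\lambda\in\Lambda_n$, define vectors in $L^2(G)\oplus L^2(G)$ by
$$w_\xi=8\,\big(\varepsilon f_\xi,\ f_\xi-Qf_\xi\big),\qquad u_\lambda=\tfrac12\,\big(\varepsilon^{-1}Q^*T_\lambda\varphi,\ T_\lambda\varphi\big).$$
We check the hypotheses of the Lemma for the real inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$.

* We have $\langle w_\xi,u_\lambda\rangle=4\langle f_\xi,T_\lambda\varphi\rangle$, which is real. So (4) gives the required separation.
* By Plancherel and (6), $\|Q^*T_\lambda\varphi\|_2^2=\int|q|^2\,d\rho<\varepsilon^2$. So $\|u_\lambda\|\le1$.
* Apply (5) to $g=\varphi$ and to $g=\varphi-Q\varphi$, and use (6). For large $n$ and all $\xi\in\Xi_n$, this gives
$$\|w_\xi\|^2\le\beta\varepsilon^2\,\theta(C_n),\qquad\text{where }\beta=64\,(\sigma(\hat G)+1).$$

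The Lemma and (3) now yield
$$\limsup_{n\to\infty}\frac{\log M_n}{\theta(C_n)}\le\beta\varepsilon^2\log\frac1\varepsilon+2\alpha\log\frac1{1-\varepsilon}.$$
The constants $\alpha$ and $\beta$ do not depend on $\varepsilon$. Letting $\varepsilon\to0$ proves Theorem 1. $\square$

## 4. Proof of Theorem 2

Let $H_n=B_{2^n}=2^{-n}\mathbb Z_2$. These compact open subgroups have $\theta(H_n)=2^n$. Every compact set lies in one of them, and they form a van Hove sequence.

The set $D=\mathbb Z[1/2]\cap[0,1)$ contains exactly one point of each coset of $\mathbb Z_2$. Write $x\in D$ as a finite binary expansion $x=\sum_{i\ge1}x_i2^{-i}$. Two elements of $D$ lie in the same coset of $H_n$ exactly when their digits agree at all positions $j>n$. Define
$$\psi(x)=x+\sum_{i\ge1}\ \sum_{i<j\le b_i}2^jx_ix_j,\qquad\omega=\psi(D).\tag{7}$$
Since $\psi(x)-x\in\mathbb Z$, the set $\omega\subset\mathbb Z[1/2]$ also has exactly one point in each coset of $\mathbb Z_2$. Hence it is Delone.

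**Step 1. Counting patches.** Fix $n\ge1$. Split $x\in D$ as $x=u+v$, where $u$ carries the first $n$ digits and $v$ the rest. Call $c=(v_{n+1},\dots,v_{b_n})$ the *type* of the coset $v+H_n$. There are $2^{b_n-n}$ types.

The difference
$$\psi(u+v)-\psi(v)=u+\sum_{i\le n}\ \sum_{i<j\le b_i}2^jx_ix_j$$
depends only on $u$ and $c$, because $b_i\le b_n$ for $i\le n$. Therefore
$$\omega\cap(v+H_n)=\psi(v)+F_c,\tag{8}$$
where $F_c$ depends only on $c$ and consists of $2^n$ non-negative rationals, including $0$.

The set $F_c$ determines $c$, because its only element in $2^{-n}+\mathbb Z$ is $2^{-n}+\sum_{n<j\le b_n}2^jv_j$.

By (8), the $H_n$-patches are the sets $F_c-z$ with $z\in F_c$. The least element of such a patch, in the usual order of $\mathbb Q$, is $-z$. So the patch determines $z$, then $F_c$, then $c$. Thus
$$\#\operatorname{Pat}_\omega(H_n)=2^{b_n-n}\cdot2^n=2^{b_n}.$$
In particular, $\omega$ has FLC.

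**Step 2. Frequencies and autocorrelation.** Let $P\in\operatorname{Pat}_\omega(K)$ be non-empty and let $g\in C_c(\mathbb Q_2)$. Choose $n$ so that $H_n$ contains $K$ and the support of $g$. For compact $A$, consider
$$\#\{t\in A:(\omega-t)\cap K=P\}\qquad\text{and}\qquad\sum_{x,y\in\omega\cap A}g(x-y).$$

Both quantities split into uniformly bounded contributions from the cosets of $H_n$. For the first, fix $z\in P$; the condition $t+z\in\omega$ allows at most $2^n$ values of $t$ per coset. For the second, only pairs within one coset contribute.

By (8), the contribution of a coset contained in $A$ depends only on its type. Each coset of $H_{b_n}$ consists of exactly one $H_n$-coset of each type. So all cosets of $H_{b_n}$ contained in $A$ contribute the same amount.

The cosets of $H_{b_n}$ that meet both $A$ and its complement lie in $\partial_{H_{b_n}}A$. Along a van Hove sequence their number is $o(\theta(A))$. Hence both quantities, divided by $\theta(A)$, converge to limits independent of the van Hove sequence. This proves UPF and the existence of a unique autocorrelation $\gamma$.

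**Step 3. Pure point diffraction.** Fix $l\ge1$ and put $V=2^l\mathbb Z_2$. Split $x=u+v$ after the $l$-th digit. The terms of (7) with $j>l$ are divisible by $2^l$, so
$$\psi(u+v)\equiv\psi(u)+v\pmod{2^l\mathbb Z}.$$
Consequently $\omega+2^l\mathbb Z=E\cap\mathbb Z[1/2]$, where
$$E=\bigcup_{u\in D\cap2^{-l}\mathbb Z}\big[\psi(u),\,\psi(u)+2^{-l}\big)+2^l\mathbb Z$$
is a periodic union of real intervals.

Let $t\in\mathbb Z[1/2]$, and let $N\ge1$ be so large that $t\in H_N$. Distinct points of $\omega$ are distinct modulo $2^l\mathbb Z$. So the pairs $x,x'\in\omega\cap H_N$ with $x-x'\in t+V$ correspond bijectively, via $y=x'\bmod2^l$, to the points $y\in2^{-N}\mathbb Z\cap[0,2^l)$ with $y\in E$ and $y+t\in E$.

The averages (1) for $g=1_{t+V}$ along $(H_N)$ are therefore Riemann sums, and
$$\gamma(t+V)=\int_0^{2^l}1_E(y)\,1_E(y+t)\,dy=\sum_{k\in\mathbb Z}a_k\,e^{-2\pi ikt/2^l}.\tag{9}$$
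The last equality is Parseval's identity, with $a_k\ge0$ and $\sum_ka_k<\infty$.

Since $\mathbb Z[1/2]/2^l\mathbb Z=\mathbb Q_2/V$, each map $t\mapsto e^{2\pi ikt/2^l}$ extends to a continuous character $\chi_k$ of $\mathbb Q_2$ that is trivial on $V$. Thus (9) gives $\gamma(t+V)=\sum_ka_k\overline{\chi_k(t)}$ for all $t\in\mathbb Q_2$.

On the other hand, $\widehat{1_V}=2^{-l}1_{V^\perp}$, where $V^\perp$ is the compact group of characters trivial on $V$. So (2), with $g=1_{t+V}$ and $h=1_V$, gives
$$\gamma(t+V)=2^{-l}\int_{V^\perp}\overline{\chi(t)}\,d\hat\gamma(\chi).$$
By the uniqueness theorem, $\hat\gamma|_{V^\perp}=2^l\sum_ka_k\delta_{\chi_k}$. Every continuous character of $\mathbb Q_2$ is trivial on $2^l\mathbb Z_2$ for some $l$. Hence $\hat\gamma$ is pure point.

**Step 4. Prescribing the entropies.** Let $0\le s\le r\le\infty$. Choose positive real numbers $r_k\to r$ and $s_k\to s$. Between consecutive terms of $r_1,s_1,r_2,s_2,\dots$, insert finitely many intermediate values so that the resulting sequence $(h_n)$ satisfies $h_{n+1}\ge h_n/2$. Then $\liminf h_n=s$ and $\limsup h_n=r$.

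Put $b_n=n+\lceil2^nh_n/\log2\rceil$. This sequence is non-decreasing, and Step 1 gives
$$\frac{\log\#\operatorname{Pat}_\omega(H_n)}{\theta(H_n)}=\frac{b_n\log2}{2^n}=h_n+o(1).$$
Finally, $B_k=H_{\lfloor\log_2k\rfloor}$, so the lower and upper limits along $(B_k)$ are also $s$ and $r$. $\square$
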